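\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Spectral flow in vortex cores without a heat bath.}\\

\noindent
{\bf\boldmath
A vortex moving through a Fermi superfluid lifts fermions across zero energy in its core and so creates excitation momentum. The resulting force, measured in $^3$He by Bevan {\it et al.}~\cite{Bevan}, is the condensed matter counterpart of baryogenesis on a cosmic string. This spectral flow needs collisions, and in a pure system it has been expected to stop at low temperature: excitations outside the core disappear exponentially, and the rate of collisions within the core has been estimated to fall as $T^4$~\cite{KopninLopatin,Silaev}. Here we calculate that rate from the two-body collision integral for an $s$-wave vortex, and show that it tends to a constant in the range $\Delta^2/E_F\ll T\ll\Delta$. The reason is that all trajectories of zero energy meet on the vortex axis. In a perfect crystal a steadily moving vortex therefore keeps a finite friction and a finite spectral flow force. In a uniform liquid momentum conservation protects steady motion, but an oscillating vortex feels a temperature-independent friction that is quadratic in frequency.}

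\bigskip

To see why collisions matter, consider the fermions bound to a singly quantized vortex along $z$. We set $\hbar=k_B=1$ and write $j=\sqrt{-1}$. Well below the gap $\Delta$ the spectrum is the zero mode branch $E=-\omega_0(p_z)L$~\cite{Caroli}, where $L$ is the angular momentum and $\omega_0\sim\Delta^2/E_F$. Motion of the vortex pushes fermions along this branch. But each trajectory also precesses at frequency $\omega_0$, and after half a turn the push is reversed~\cite{Stone}. Momentum is created permanently only if a collision intervenes. With the superfluid and the heat bath at rest, the force on unit length of a vortex with velocity ${\bf v}_L$ is
\begin{equation}
{\bf F}=\pi n_s\left[(1-d_\perp)\,\hat{\bf z}\times{\bf v}_L-d_\parallel{\bf v}_L\right],
\label{force}
\end{equation}
and a single relaxation time $\tau$ gives the interpolation formula~\cite{Stone,KVP} that was tested in Ref.~\cite{Bevan},
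\begin{equation}
D\equiv d_\parallel-j(1-d_\perp)=\frac{n}{n_s}\,\frac{\omega_0\tau}{1+j\omega_0\tau}\tanh\frac{\Delta}{2T}\,.
\label{old}
\end{equation}
Here $n$ and $n_s$ are the total and superfluid densities, which are equal at low $T$. If $\tau\to\infty$ on cooling, then $d_\parallel$ and $d_\perp$ vanish and only the Magnus force remains.

Equation~(\ref{old}) is still the basis for interpreting experiments on $^3$He and on cold atoms~\cite{KopninReview,Makinen,Grani}, with $\tau$ fitted or estimated. Collisions with bulk excitations give $1/\tau\propto e^{-\Delta/T}$. Silaev~\cite{Silaev} pointed out that collisions among the core fermions can damp an accelerating vortex even when the bath is absent. He used a model collision term with a rate of order $(T/\Delta)^4$ times the normal-state rate at $T_c$, an estimate which he takes from Ref.~\cite{KopninLopatin}. His damping therefore survives at low temperature only if the motion heats the core. Very slow relaxation, by three-body collisions, has also been found in the quantum limit where a single core level is occupied~\cite{Levchenko}.

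A simple estimate suggests something different when many levels are occupied. A core fermion shuttles along a straight line over a length $\xi=v_F/\Delta$, and its energy is about $\Delta b/\xi$, where $b$ is the distance of the line from the axis. All thermally active lines therefore cross a disc of radius $r_T\sim\xi T/\Delta$, in which the local density of states exceeds its normal value by $\xi/r_T$. A fermion spends a fraction $r_T/\xi$ of its time in this disc, and a collision there involves three other states, each with the enhanced density. The Fermi liquid rate $T^2/E_F$ is thus multiplied by $(\xi/r_T)^2=(\Delta/T)^2$, and the temperature cancels. The same focusing of trajectories is known to shrink the core~\cite{KramerPesch} and to modify impurity scattering logarithmically~\cite{Kato}. We now derive its effect on two-body collisions.

We use the quasiclassical kinetic theory~\cite{KopninReview,Serene} that underlies Eq.~(\ref{old}), but make no relaxation time approximation. The pairing is $s$-wave, the Fermi surface is symmetric about $z$, and the vortex moves rigidly. Its profile $\Delta(r)\le\Delta$ rises linearly from the axis and is held fixed. We keep only the zero mode branch, with energies and wave functions to leading order in $b/\xi$, and treat $L$ as continuous. This requires $\omega_0\ll T\ll\Delta$, and {\it low temperature} will always mean this range.

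Label a trajectory by its Fermi momentum ${\bf p}$, whose transverse part is $p_\perp\hat{\bf e}$ with $\hat{\bf e}=(\cos\phi,\sin\phi)$. Put $\hat{\bf n}=\hat{\bf z}\times\hat{\bf e}$ and ${\bf r}=s\hat{\bf e}+b\hat{\bf n}$. After removal of the phases $e^{\pm j\phi/2}$ the Hamiltonian on the trajectory is $-jv_\perp\sigma_3\partial_s+(s\sigma_1-b\sigma_2)\Delta(r)/r$, where $v_\perp$ is the transverse Fermi velocity. At $b=0$ it has a zero mode with $\sigma_2=-1$. Restoring the phases, and treating the term in $b$ to first order, we have the standard results
\begin{equation}
\chi=\sqrt{\frac{\Phi(s)}{2\Lambda}}\begin{pmatrix}e^{j\phi/2}\\-je^{-j\phi/2}\end{pmatrix},
\qquad E=\gamma b,\qquad
\gamma=\omega_0p_\perp=\frac1\Lambda\int_{-\infty}^{\infty}\frac{\Delta(|s|)}{|s|}\,\Phi\,ds\,,
\label{mode}
\end{equation}
where $\Phi(s)=\exp[-(2/v_\perp)\int_0^{|s|}\Delta(r)\,dr]$ and $\Lambda=\int_{-\infty}^\infty\Phi\,ds$. There are $d\mu\,db$ states per unit length of vortex, with $d\mu=p_\perp dp_z\,d\phi/(2\pi)^2$. Both signs of $E$ are included, so there is no further sum over spin.

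Write the distribution function as $f=f_0(E)-f_0'(E)\psi$, where $f_0$ is the Fermi function, and regard $\psi$ as a function of ${\bf p}$ and $x=E/T$. The natural scalar product,
\begin{equation}
(\psi,\psi')=\int d\mu\,db\,(-f_0')\,\psi^*\psi'=\int\frac{d\mu}{\gamma}\int\frac{dx}{4\cosh^2(x/2)}\,\psi^*\psi'\,,
\end{equation}
does not contain $T$. Motion of the vortex changes each energy at the rate $-\gamma\hat{\bf n}\cdot{\bf v}_L$, and each fermion exerts a force $\gamma\hat{\bf n}$ on the vortex. The kinetic equation and the force are therefore
\begin{equation}
\partial_t\psi-\omega_0\partial_\phi\psi+C\psi=-\gamma\hat{\bf n}\cdot{\bf v}_L\,,\qquad
{\bf F}=(\gamma\hat{\bf n},\psi)\,,
\label{kinetic}
\end{equation}
where $C$ is the linearized collision operator. Let the vortex move in a circle, $v_{Lx}+jv_{Ly}=v\propto e^{j\Omega t}$, and put $u=p_x-jp_y$. The driving term is ${\rm Re}(j\omega_0uv)$. If $C$ commutes with rotations, the solution is $\psi={\rm Re}(jvG\omega_0u)$ with $G=[C+j(\omega_0+\Omega)]^{-1}$, and $F_x+jF_y=-\frac12(\omega_0u,G\omega_0u)v$. Since $(u,\omega_0u)=2\pi n$, comparison with Eq.~(\ref{force}) gives
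\begin{equation}
D(\Omega)=\frac{(\omega_0u,\,G\,\omega_0u)}{(u,\omega_0u)}\,.
\label{D}
\end{equation}
For $C=1/\tau$, constant $\omega_0$ and $\Omega=0$ this is the low temperature form of Eq.~(\ref{old}).

To find $C$ we take a contact interaction $U$ between opposite spins. Its antisymmetrized matrix element for the process $1+2\to3+4$ is proportional to $U\det(\chi_3,\chi_4)^*\det(\chi_1,\chi_2)$. Equation~(\ref{mode}) then gives the coherence factor
\begin{equation}
S=\sin^2\frac{\phi_1-\phi_2}{2}\;\sin^2\frac{\phi_3-\phi_4}{2}\,,
\end{equation}
which is of order one for trajectories that cross at a finite angle. Collisions are local, because $p_Fr_T\sim T/\omega_0\gg1$, and the density of states at a point is $(\Phi/\Lambda)\,d\mu$. With the notation $\{X\}=X_1+X_2-X_3-X_4$, the golden rule gives the number of collisions per unit time and length as
\begin{equation}
d\Gamma=\frac{2\pi}{4}\,U^2\,WS\,\delta(\{E\})\,f_1f_2(1-f_3)(1-f_4)\,d^2r\prod_{i=1}^4\frac{\Phi_i}{\Lambda_i}\,d\mu_i\,.
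\label{golden}
\end{equation}
The factor $1/4$ counts each initial and final pair once. The kernel $W$ constrains the momenta; in a liquid $W=(2\pi)^3\delta^3(\{{\bf p}\})$. The same interaction gives a normal-state decay rate $\lambda(\epsilon^2+\pi^2T^2)$ at energy $\epsilon$, with $\lambda=\pi U^2N_0^3\overline W$. Here $N_0$ is the density of states for one spin and $\overline W$ is the average of $W$ over the Fermi surface.

Linearization gives $(\psi,C\psi)=(2T)^{-1}\int d\Gamma\,|\{\psi\}|^2$, with $d\Gamma$ taken in equilibrium, where the occupation factors reduce to $\prod_i[2\cosh(x_i/2)]^{-1}$. The four energies are not independent variables: they are fixed by the point of collision, $E_i=\gamma_i\hat{\bf n}_i\cdot{\bf r}$, and they all vanish at ${\bf r}=0$. Putting ${\bf r}=T\boldsymbol\rho$, we have $x_i=\gamma_i\hat{\bf n}_i\cdot\boldsymbol\rho$ and $d^2r\,\delta(\{E\})=T\,d^2\rho\,\delta(\{x\})$. Hence
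\begin{equation}
(\psi,C\psi)=\frac{\pi U^2}{4}\int\prod_i\frac{d\mu_i}{\Lambda_i}\,WS\int d^2\rho\;\delta(\{x\})\,|\{\psi\}|^2\prod_i\frac{\Phi_i(T\boldsymbol\rho\cdot\hat{\bf e}_i)}{2\cosh(x_i/2)}\,.
\label{main}
\end{equation}
This is the central result. Temperature appears only in the envelopes $\Phi_i$, which increase to one as $T$ decreases. {\it The collision operator therefore does not weaken on cooling. It increases to a limit $C_0$ that contains no temperature.}

In this limit the integral over $\boldsymbol\rho$ is simple. Energy conservation confines collisions to the line through the axis parallel to ${\bf Q}=\{\omega_0{\bf p}_\perp\}$. If $\psi$ depends on ${\bf p}$ alone,
\begin{equation}
(\psi,C_0\psi)=\frac{\pi U^2}{4}\int\prod_i\frac{d\mu_i}{\Lambda_i}\,WS\,\frac{J(y)}{|{\bf Q}|}\,|\{\psi\}|^2,\qquad
J(y)=\int_{-\infty}^\infty\frac{d\rho}{\prod_i2\cosh(\rho y_i/2)}\,,
\label{limit}
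\end{equation}
where $y_i=\gamma_i\hat{\bf n}_i\cdot{\bf Q}/|{\bf Q}|$.

To pass from $C$ to the force we need not assume that collisions are weak. The operator $\omega_0^{-1/2}C\omega_0^{-1/2}$ is Hermitian and non-negative. For any function $g$ its spectral decomposition gives
\begin{equation}
\frac{(\omega_0g,[C+j\omega_0]^{-1}\omega_0g)}{(g,\omega_0g)}=\int_0^\infty\frac{d\nu(k)}{k+j}\,,\qquad
\bar k\equiv\int k\,d\nu=\frac{(g,Cg)}{(g,\omega_0g)}\,.
\label{spectral}
\end{equation}
The single number $1/\omega_0\tau$ of Eq.~(\ref{old}) is thus replaced by a probability distribution $\nu$. We show in Note~1 that if
\begin{equation}
0<(g,C_0g)<\infty\,,
\label{criterion}
\end{equation}
then $\nu$ tends on cooling to a probability distribution $\nu_0$ with mean $(g,C_0g)/(g,\omega_0g)$. In particular $\nu_0$ is not concentrated at $k=0$. It remains to identify $g$ and verify Eq.~(\ref{criterion}).

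Consider first a perfect crystal, in which Umklapp collisions pass momentum to the lattice. We use the local approximation familiar for correlated metals~\cite{Georges}, in which $W$ is a constant. For steady motion Eq.~(\ref{D}) is Eq.~(\ref{spectral}) with $g=u$. The integrand of Eq.~(\ref{limit}) is positive almost everywhere, and Note~2 shows that the integral converges for any core profile. The low temperature limits are therefore
\begin{equation}
d_\parallel=\int\frac{k\,d\nu_0}{1+k^2}>0\,,\qquad d_\perp=\int\frac{k^2\,d\nu_0}{1+k^2}>0\,,
\label{crystal}
\end{equation}
for every non-zero strength of the collision term. Neither the friction nor the spectral flow force freezes out.

The size of the effect is easily found for a layered metal, whose Fermi surface is nearly a cylinder. (A slight warping, with $\omega_0/T\ll\delta\omega_0/\omega_0\ll1$, provides the continuum of final states needed in Eq.~(\ref{golden}).) Define $\tau$ by $\bar k=1/\omega_0\tau$, so that $d_\parallel=1/\omega_0\tau$ for weak collisions. Since $\int d\mu=2\pi v_FN_0$ and ${\bf Q}=\gamma{\bf P}$, where ${\bf P}=\{\hat{\bf e}\}$, Eq.~(\ref{limit}) gives
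\begin{equation}
\frac1\tau=2\pi^3\,\frac{\lambda v_F^3}{\Lambda^4\gamma}\;\overline{S\,|{\bf P}|\,J(y/\gamma)}
\;\ge\;\frac{\pi^3}{6}\sqrt{\frac8{15}}\;\frac{\lambda v_F^3}{\Lambda^4\gamma}\,.
\label{rate}
\end{equation}
The bar denotes the average over the four angles, and the inequality is proved in Note~3. For $\Delta(r)=\Delta\tanh(r/\xi)$ one has $\Lambda=2\xi$ and $\gamma=0.853\,\Delta/\xi$. Then, with $E_F=p_Fv_F/2$,
\begin{equation}
1/\tau>0.27\,\lambda\Delta^2\,,\qquad\omega_0\tau<\frac{1.6}{\lambda E_F}\,.
\label{numbers}
\end{equation}
The cold core relaxes at least as fast as the normal metal would at about $0.3\,T_c$. The non-zero mean rate is not an artefact of the local approximation. A single reciprocal lattice vector ${\bf K}$ contributes in proportion to the average in Eq.~(\ref{rate}) with $\delta^2(p_F{\bf P}-{\bf K})$ inserted. This is positive for $0<K<4p_F$, and it is finite for almost every $K$ because its integral over ${\bf K}$ is finite.

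In a uniform liquid, collisions between core fermions conserve momentum. To see the consequences put $h_\pm=(C\pm j\Omega)u$, so that $j\omega_0u=G^{-1}u-h_+$ and $-j\omega_0u=(G^{-1})^\dagger u-h_-$. Substituting these on the two sides of the scalar product in Eq.~(\ref{D}) gives the identity
\begin{equation}
D(\Omega)=-j+\frac{(u,h_+)-(h_-,Gh_+)}{(u,\omega_0u)}\,.
\label{identity}
\end{equation}
For steady motion $h_\pm=C_bu$, where $C_b$ is the part of $C$ due to bulk excitations. Because $\|G\|\le1/\min\omega_0$, we then have $D=-j+(u,C_bu)/(u,\omega_0u)$ to first order in $C_b$, however fast the other collisions may be. The rapid collisions found here are thus consistent with an exponentially small steady friction, such as is observed in $^3$He~\cite{Makinen}.

Now remove the bath, so that $h_\pm=\pm j\Omega u$. Let $\langle\cdots\rangle$ be the Fermi surface average with weight $p_\perp^2dp_z$, and choose
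\[
g=\left(\omega_0^{-1}-\langle\omega_0^{-1}\rangle\right)u\,,\qquad
V=\frac{(g,\omega_0g)}{(u,\omega_0u)}=\langle\omega_0^{-2}\rangle-\langle\omega_0^{-1}\rangle^2 .
\]
The last term of Eq.~(\ref{identity}) is $\Omega^2(u,Gu)/(u,\omega_0u)$. In it we write $u=\omega_0g+\langle\omega_0^{-1}\rangle\omega_0u$. At $\Omega=0$ the cross terms vanish, since $G\omega_0u=-ju$ and $(\omega_0g,u)=0$. Equation~(\ref{spectral}) now gives
\begin{equation}
D(\Omega)=-j+j\Omega\langle\omega_0^{-1}\rangle-j\Omega^2\langle\omega_0^{-1}\rangle^2+\Omega^2V\int\frac{d\nu}{k+j}+O(\Omega^3)\,.
\label{expansion}
\end{equation}
The remainder is uniform in $T$, by the bound on $\|G\|$. The term linear in $\Omega$ is the known vortex mass~\cite{KopninVinokur}. With a conserving collision integral it has no dissipative part, in contrast to the model of Ref.~\cite{Silaev}. The leading friction is
\begin{equation}
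d_\parallel=\Omega^2V\int\frac{k\,d\nu}{1+k^2}\;\le\;\tfrac12\Omega^2V\,.
\label{liquid}
\end{equation}
It would vanish if all trajectories precessed at the same rate, much as in Kohn's theorem for cyclotron resonance~\cite{Kohn}.

On a Fermi sphere they do not. Take the sharp core that is commonly used at low temperature, in which $\Delta(r)$ reaches $\Delta$ at a radius $\xi_1\ll\xi$. To leading order in $\ell=\ln(\xi/\xi_1)$, Eq.~(\ref{mode}) gives $\Lambda=v_\perp/\Delta$ and $\omega_0=\omega_*p_F^2/p_\perp^2$, with $\omega_*=\ell\Delta^2/E_F$. Hence $V=8/(175\,\omega_*^2)$. Note~4 verifies Eq.~(\ref{criterion}) for this core, so $d_\parallel/\Omega^2$ tends to a positive constant on cooling, again for any strength of the collision term. For a dilute gas with scattering length $a$ the limit is, to leading order in $p_Fa$,
\begin{equation}
d_\parallel=\frac{3\pi^2}{2}\,I\left(\frac{p_Fa}{\ell}\right)^2\left(\frac{\Omega}{\omega_*}\right)^2 ,
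\label{dilute}
\end{equation}
where $I$ is the pure number defined in Eq.~(\ref{I}). This friction is present in linear response and requires no heating of the core.

We should be clear about the range of these results. In a self-consistent theory $\xi_1$ decreases with $T$~\cite{KramerPesch}, and Eqs.~(\ref{rate}) and (\ref{dilute}) inherit a logarithmic dependence on $T$ through $\gamma$ and $\ell$. In the liquid we have proved convergence only for the sharp core, and we have neglected deformation of the core at finite frequency. For $T\lesssim\omega_0$ the levels are resolved and the theory does not apply. Nor does the scaling in Eq.~(\ref{main}) extend to the stable vortices of $^3$He-B, whose cores have broken symmetry and whose zero energy trajectories in general miss the axis~\cite{SilaevB,Lifshitz}. Equations~(\ref{identity})--(\ref{liquid}) use only uniform precession and momentum conservation, and do not depend on that scaling.

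For the spectrum on which Eq.~(\ref{old}) is based, then, interactions alone place a ceiling on $\omega_0\tau$. In a strongly correlated metal, where $\lambda E_F\sim1$, the ceiling in Eq.~(\ref{numbers}) is of order one. Microwave experiments on iron-based superconductors do find $\omega_0\tau$ between $0.1$ and $1$, even when quasiparticles outside the cores are long-lived~\cite{Okada}. These materials have several bands, impurities and rather large $\Delta/E_F$, so the agreement is only suggestive. A direct test would be to purify a fully gapped superconductor progressively. The core relaxation rate should level off at a value set by the $T^2$ coefficient of the normal-state scattering rate, while the residual resistivity continues to fall.

\bigskip
\noindent NOTES

\medskip
Note~1: Limit of the distribution $\nu$. For $t>0$,
\[
(g,\omega_0g)\int\frac{d\nu}{k+t}=\sup_\psi\left[2\,{\rm Re}(\psi,\omega_0g)-(\psi,C\psi)-t(\psi,\omega_0\psi)\right].
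\]
By Eq.~(\ref{main}) this decreases as $T$ falls, so it converges for every $t$. The mean of $\nu$ increases to $\bar k_0=(g,C_0g)/(g,\omega_0g)$, which is finite by Eq.~(\ref{criterion}). The weight above any $k$ is therefore at most $\bar k_0/k$, and none escapes to infinity. A distribution is determined by its transform $\int d\nu/(k+t)$, so $\nu$ converges weakly to a probability distribution $\nu_0$. Next,
\[
t-t^2\int\frac{d\nu}{k+t}=\int\frac{tk}{k+t}\,d\nu
\]
increases both as $t\to\infty$ and as $T$ falls. The two limits may be interchanged, which shows that $\nu_0$ has mean $\bar k_0>0$. Finally, $k/(1+k^2)$ and $k^2/(1+k^2)$ are bounded, continuous and positive for $k>0$, so their integrals converge to positive values. This argument is a special case of monotone convergence for quadratic forms~\cite{Simon}. Since $C_0\propto U^2$, changing $U$ only rescales $k$, and $\int k\,d\nu_0/(1+k^2)$ is asymptotic to $\bar k_0$ as $U\to0$.

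\medskip
Note~2: (a) Bounds on $J$. Let $|y|^2=\sum_iy_i^2$. The function $\ln\cosh\sqrt t$ vanishes at $t=0$ and is concave, because its derivative $\tanh\sqrt t/2\sqrt t$ decreases. Hence
\[
\cosh(\rho|y|/2)\le\prod_i\cosh(\rho y_i/2)\le\cosh^4(\rho|y|/4)\,,
\]
and integration gives
\begin{equation}
\frac1{3|y|}\le J(y)\le\frac{\pi}{8|y|}\,.
\label{J}
\end{equation}

(b) Convergence for constant $W$. Both $S$ and $|\{u\}|$ are bounded, so we may omit them. Using polar coordinates for $\boldsymbol\rho$ in Eq.~(\ref{main}), and fixing its direction by rotational symmetry, we find
\[
\int\prod_i\frac{d\mu_i}{\Lambda_i}\,\frac{J}{|{\bf Q}|}=\pi\int\prod_i\frac{d\mu_i}{\Lambda_i}\,\delta(\{y\})\,J(y)\,,
\]
where on the right $y_i=\gamma_i\sin\phi_i$. Equation~(\ref{J}) and $|y|\ge2\prod_i|y_i|^{1/4}$ give $J\le(\pi/16)\prod_i|y_i|^{-1/4}$. At fixed $p_{zi}$ the angular integral is thus at most a constant times
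\[
\int\delta(\{y\})\prod_iw_i(y_i)\,dy_i\,,\qquad w_i(y)=|y|^{-1/4}(\gamma_i^2-y^2)^{-1/2}\quad(|y|<\gamma_i).
\]
By Young's convolution inequality this does not exceed $\prod_i\|w_i\|_{4/3}$. The singularities of $w_i^{4/3}$ have exponents $1/3$ and $2/3$, so each norm is finite, and by scaling it is proportional to $\gamma_i^{-1/2}$. The whole integral is therefore bounded by a multiple of $(\int d\mu/\Lambda\sqrt\gamma)^4$. This is finite, because $\Lambda\ge v_\perp/\Delta$, $\int d\mu/v_\perp=2\pi N_0$, and $\gamma$ is bounded away from zero (as $v_\perp\to0$ it tends to the slope of $\Delta(r)$ on the axis).

\medskip
Note~3: Proof of the inequality in Eq.~(\ref{rate}). Let $Z^2=\sum_i(\hat{\bf n}_i\cdot{\bf P})^2$, so that $|y|/\gamma=Z/P$. Let $\langle\cdots\rangle_S$ be the angular average with the normalized weight $4S$. Equation~(\ref{J}) and H\"older's inequality give
\[
\overline{S\,P\,J(y/\gamma)}\ \ge\ \frac1{12}\left\langle\frac{P^2}{Z}\right\rangle_S\ \ge\ \frac1{12}\,\frac{\langle P^2\rangle_S^{3/2}}{\langle P^2Z^2\rangle_S^{1/2}}\,.
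\]
Put $\phi_{1,2}=\beta\pm\theta$ and $\phi_{3,4}=\beta'\pm\theta'$, with $c=\cos\theta$, $c'=\cos\theta'$ and $\eta=\beta-\beta'$. Then $S=(1-c^2)(1-c'^2)$ and
\begin{align*}
P^2&=4(c^2+c'^2-2cc'\cos\eta)\,,\\
Z^2&=8\left[c^2c'^2\sin^2\eta+(1-c^2)(c-c'\cos\eta)^2\right]+(c\leftrightarrow c')\,.
\end{align*}
The variables $c$, $c'$ and $\eta$ are independent, $\eta$ is uniform, and the averages of $c^2$, $c^4$ and $c^6$ are $1/4$, $1/8$ and $5/64$. Thus $\langle P^2\rangle_S=2$. Averaging first over $\eta$,
\[
\langle P^2Z^2\rangle_S=64\left\langle c^4-c^6+\tfrac12c^2c'^2+3c'^2(c^2-c^4)+\tfrac12c'^4\right\rangle_S=3+2+6+4=15\,.
\]
The average in Eq.~(\ref{rate}) is therefore at least $\frac1{12}\sqrt{8/15}$.

\medskip
Note~4: (a) Convergence for the sharp core in a liquid. Use units in which $p_F=\omega_*=1$. Any four momenta with $\{{\bf p}\}=0$ can be written as
\[
{\bf p}_{1,2}={\bf q}_1\pm({\bf q}_2+{\bf q}_3)\,,\qquad{\bf p}_{3,4}={\bf q}_1\pm({\bf q}_2-{\bf q}_3)\,.
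\]
They lie on the unit sphere if and only if the ${\bf q}_m$ are mutually orthogonal and $\sum_mq_m^2=1$. Let $e_m$ be the cosine of the angle between ${\bf q}_m$ and $z$, so that $\sum_me_m^2=1$. Define
\[
\zeta_m=q_{mx}-jq_{my}\,,\qquad A=e_1^2e_2^2+e_2^2e_3^2+e_3^2e_1^2\,,\qquad B=e_1^2e_2^2e_3^2\,.
\]
Since $\omega_0=1/|u|^2$, we have $|{\bf Q}|=|\{1/u\}|$. With $\{u\}=0$ this factorizes:
\[
|{\bf Q}|=\frac{|u_1+u_2|\,|u_1-u_3|\,|u_2-u_3|}{|u_1u_2u_3u_4|}\ \ge\ 8|\zeta_1\zeta_2\zeta_3|=8q_1q_2q_3\sqrt{A-B}\,.
\]
Since $1/\omega_0=1-p_z^2$, we also have
\[
\{g\}=-\{p_z^2u\}=-8\left(q_{1z}q_{2z}\zeta_3+q_{2z}q_{3z}\zeta_1+q_{3z}q_{1z}\zeta_2\right).
\]
Orthogonality gives ${\rm Re}(\zeta_l^*\zeta_m)=q_lq_m(\delta_{lm}-e_le_m)$, and so
\[
|\{g\}|=8q_1q_2q_3\sqrt{A-9B}\ \le\ |{\bf Q}|\,.
\]
Lastly $y_i=\omega_{0i}\,\hat{\bf m}\cdot{\bf p}_i$, where $\hat{\bf m}={\bf Q}\times\hat{\bf z}/|{\bf Q}|$ is a unit vector and $\omega_{0i}\ge1$. Hence
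\[
|y|^2\ge\sum_i(\hat{\bf m}\cdot{\bf p}_i)^2=4\sum_m(\hat{\bf m}\cdot{\bf q}_m)^2\ge4\min_mq_m^2\,.
\]
Combining these results with Eq.~(\ref{J}),
\[
\frac{J\,|\{g\}|^2}{|{\bf Q}|}\le\frac\pi2\,\frac{q_1q_2q_3}{\min_mq_m}\le\frac\pi4\,.
\]
The left side and $S$ are positive almost everywhere. The Fermi surface average
\begin{equation}
I=\overline{WSJ\,|\{g\}|^2/|{\bf Q}|}\;\Big/\;\overline W
\label{I}
\end{equation}
therefore satisfies $0<I\le\pi/4$.

(b) The prefactor. For this core $d\mu/\Lambda$ is $2\pi\Delta N_0$ times the normalized measure on the sphere. Restoring units, Eq.~(\ref{limit}) becomes $(g,C_0g)=4\pi^4\lambda N_0(\Delta/\omega_*)^4I$, which proves Eq.~(\ref{criterion}). For the dilute gas $U=4\pi a/m$, $N_0=mp_F/2\pi^2$ and $\overline W=\int d^3R\,(\sin p_FR/p_FR)^4=\pi^2/p_F^3$, so that $\lambda=(p_Fa)^2/\pi E_F$. For weak collisions Eq.~(\ref{liquid}) reduces to $d_\parallel=\Omega^2(g,C_0g)/2\pi n$. With $n=4N_0E_F/3$ this is Eq.~(\ref{dilute}).

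\renewcommand{\refname}{\normalsize\rm REFERENCES}
\begin{thebibliography}{99}
\bibitem{Bevan} T.D.C. Bevan, A.J. Manninen, J.B. Cook, J.R. Hook, H.E. Hall, T. Vachaspati and G.E. Volovik, Nature {\bf 386}, 689 (1997); cond-mat/9611164.
\bibitem{KopninLopatin} N.B. Kopnin and A.V. Lopatin, Phys. Rev. B {\bf 56}, 766 (1997). The $T^4$ estimate is cited here as it is quoted in Ref.~\cite{Silaev}.
\bibitem{Silaev} M.A. Silaev, Phys. Rev. Lett. {\bf 108}, 045303 (2012).
\bibitem{Caroli} C. Caroli, P.G. de Gennes and J. Matricon, Phys. Lett. {\bf 9}, 307 (1964).
\bibitem{Stone} M. Stone, Phys. Rev. B {\bf 54}, 13222 (1996).
\bibitem{KVP} N.B. Kopnin, G.E. Volovik and \"U. Parts, Europhys. Lett. {\bf 32}, 651 (1995).
\bibitem{KopninReview} N.B. Kopnin, Rep. Prog. Phys. {\bf 65}, 1633 (2002).
\bibitem{Makinen} J.T. M\"akinen and V.B. Eltsov, Phys. Rev. B {\bf 97}, 014527 (2018).
\bibitem{Grani} N. Grani {\it et al.}, arXiv:2503.21628 (2025).
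\bibitem{Levchenko} A. Levchenko, arXiv:2611.31371 (2026).
\bibitem{KramerPesch} L. Kramer and W. Pesch, Z. Phys. {\bf 269}, 59 (1974).
\bibitem{Kato} Y. Kato, J. Phys. Soc. Jpn. {\bf 69}, 3378 (2000).
\bibitem{Serene} J.W. Serene and D. Rainer, Phys. Rep. {\bf 101}, 221 (1983).
\bibitem{Georges} A. Georges, G. Kotliar, W. Krauth and M.J. Rozenberg, Rev. Mod. Phys. {\bf 68}, 13 (1996).
\bibitem{KopninVinokur} N.B. Kopnin and V.M. Vinokur, Phys. Rev. Lett. {\bf 81}, 3952 (1998).
\bibitem{Kohn} W. Kohn, Phys. Rev. {\bf 123}, 1242 (1961).
\bibitem{SilaevB} M.A. Silaev, arXiv:0907.5341 (2009).
\bibitem{Lifshitz} M.A. Silaev, E.V. Thuneberg and M. Fogelstr\"om, Phys. Rev. Lett. {\bf 115}, 235301 (2015).
\bibitem{Okada} T. Okada {\it et al.}, Phys. Rev. B {\bf 86}, 064516 (2012); T. Okada {\it et al.}, arXiv:1801.00262 (2018).
\bibitem{Simon} B. Simon, J. Funct. Anal. {\bf 28}, 377 (1978).
\end{thebibliography}

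\end{document}
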